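\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{itheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{setting}[lemma]{Setting}
\newtheorem*{notation}{Notation}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\mult}{mult}
\title{Sharp bounds for numbers of points of surfaces and hypersurfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homma and Kim listed the three surfaces that attain their elementary bound for surfaces of degree $d$ without $\F_q$-plane components. For large $q$ we lower that bound to $dq(q-\sqrt{q-d})+1$ in every degree $d<q$, apart from a short interval when $q$ is a square, and we list the surfaces attaining the new bound. We also find the maximum for $d=q$, and the best second-order term for $d\le q-q^{1-\eta}$. The results hold for hypersurfaces of any dimension, with arbitrary singularities.
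\end{abstract}

\section{Introduction}
Call a hypersurface in $\PP^n$ over $\F_q$ \emph{admissible} if no $\F_q$-hyperplane is a component of it. By \cite{HKbound}, the number of $\F_q$-points of an admissible surface $S$ of degree $d$ satisfies
\begin{equation}\label{elementary}
N_q(S)\le (d-1)q^2+dq+1 .
\end{equation}
Homma and Kim \cite{HK} proved that equality holds for exactly three surfaces, of degrees $2$, $\sqrt q+1$ and $q+1$, and Tironi \cite{Tir} extended their list to all dimensions. This leaves open what should replace (\ref{elementary}) in the other degrees; see also the remarks in \cite{Dat}. Our answer is the following, where $\theta_i=N_q(\PP^i)$ and $q_0$ is an absolute constant.

\begin{itheorem}\label{main}
Let $X\subset\PP^n$, $n\ge3$, be admissible of degree $d\le q-1$. Assume either that
\begin{enumerate}[\rm (a)]
\item $q\ge 9(\sqrt{q-d}+3)^2$, or that
\item $q\ge q_0$ and, when $q$ is a square, $d\le\sqrt q$ or $d\ge4\sqrt q$.
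\end{enumerate}
Then
\begin{equation}\label{sharp}
N_q(X)\le dq^{n-2}\bigl(q-\sqrt{q-d}\,\bigr)+\theta_{n-3}.
\end{equation}
Equality holds if and only if $X$ is projectively equivalent over $\F_q$ to one of the following cones:
\begin{enumerate}[\rm (i)]
\item $\alpha X_0^{q-1}+\beta X_1^{q-1}+\gamma X_2^{q-1}=0$, where $\alpha+\beta+\gamma=0$ and $\alpha\beta\gamma\ne0$;
\item $B_s=0$, where $q$ is a power of $s$, $q\ge s^3$, $d=q-s^2$ and
\[
B_s=\begin{vmatrix}X_0&X_1&X_2\\X_0^s&X_1^s&X_2^s\\X_0^q&X_1^q&X_2^q\end{vmatrix}
\Bigg/
\begin{vmatrix}X_0&X_1&X_2\\X_0^s&X_1^s&X_2^s\\X_0^{s^2}&X_1^{s^2}&X_2^{s^2}\end{vmatrix}.
\]
\end{enumerate}
\end{itheorem}

The plane curves in (i) are due to Sziklai \cite{Szi} and were characterized by Ferreira and Speziali \cite{FS}. Those in (ii) are due to Borges \cite{Bor}; for $q=s^3$ one gets the Dickson--Guralnick--Zieve curve \cite{GKT}. In degree $q$ the extremal surface is not a cone.

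\begin{itheorem}\label{degq}
Let $X\subset\PP^n$, $n\ge3$, be admissible of degree $q\ge144$. Then
$N_q(X)\le q^{n-2}(q^2-q+2)+\theta_{n-3}$, with equality if and only if $X$ is projectively equivalent over $\F_q$ to
\[
X_3(X_0^{q-1}-X_1^{q-1})+X_2^q-X_0^{q-1}X_2=0 .
\]
\end{itheorem}

When $d$ is not too close to $q$, the term $\sqrt{q-d}$ can be raised almost to $\sqrt q$.

\begin{itheorem}\label{middle}
There is an absolute constant $\eta>0$ such that, for $q\ge q_0$, every admissible $X\subset\PP^n$, $n\ge3$, of degree $d\le q-q^{1-\eta}$ satisfies
\[
N_q(X)\le dq^{n-2}\bigl(q-\sqrt q+q^{1/2-\eta}\bigr).
\]
\end{itheorem}

The term $\sqrt q$ is best possible. If $q=r^2$, the union of $h$ of the Hermitian surfaces
\[
X_0X_3^r+X_0^rX_3+X_1^{r+1}+X_2^{r+1}=cX_0^{r+1}\qquad(c\in\F_r)
\]
has degree $d=h(r+1)$ and $hr^5+r^3+r^2+1>dq(q-\sqrt q)$ points. For $h=1,2$ and large $q$ it violates (\ref{sharp}), so some exception is needed in (b). The cones (ii) show that Theorem~\ref{middle} does not extend to $d=q-q^{2/3}$.

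We do not compute $q_0$ or $\eta$, and we do not classify the exceptions with $\sqrt q<d<4\sqrt q$. The following slightly weaker bound has no exceptions.

\begin{itheorem}\label{uniform}
Let $q$ be arbitrary and let $X\subset\PP^n$, $n\ge2$, be admissible of degree $d\le q-1$. Put $t=\frac12+\sqrt{q-d+\frac54}$, so that $t(t-1)=q+1-d$. Then
\[
N_q(X)\le\theta_{n-2}\,d\,(q+1-t).
\]
If $d<\sqrt q+1$, then also $N_q(X)\le\theta_{n-2}\,d(d+q-1)/2$.
\end{itheorem}

For surfaces these bounds lie below (\ref{elementary}) by $(q+1)(t-2)(q-t^2)$ and $(q+1)(d-2)(q-1-d)/2$ respectively. Thus they improve it whenever $2<d<q-1$ and $d\ne\sqrt q+1$. For smooth surfaces over prime fields there are the more specialized bounds of \cite{Vol,AV}.

Section 3 combines the method of St\"ohr and Voloch \cite{SV,Vol} with a count of tangent lines. Section 4 treats plane sections by means of a rank two bundle, as in \cite{Laz} and in the spirit of \cite{dPW}. The passage from curves to higher dimension, in Section 5, starts from the pencil count of \cite{HK}. Section 6 uses the sum-product approach to incidences of \cite{BKT}.

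\begin{notation}
The characteristic is $p$. The words \emph{rational} and \emph{irreducible} refer to $\F_q$. Hypersurfaces are defined over $\F_q$ and may be reducible or nonreduced. We put $\theta_{-1}=0$, $x=(X_0,\dots,X_n)$ and $x^s=(X_0^s,\dots,X_n^s)$. For a rational line $l$, the number of rational points of the hypersurface under discussion on $l$ is $n_l$.
\end{notation}

\section{Review of some known results}
\subsection{Curves and hypersurfaces}
A nonzero polynomial of degree $m$ has at most $mq^{n-1}$ zeros in $\F_q^n$. We also use the following.

\begin{proposition}\label{known}
\begin{enumerate}[\rm (i)]
\item {\rm (Serre \cite{Ser})} A hypersurface of degree $m$ in $\PP^n$ has at most $mq^{n-1}+\theta_{n-2}$ rational points.
\item {\rm (Sziklai bound \cite{HKSz})} If $q\ne4$, an admissible plane curve of degree $d$ has at most $(d-1)q+1$ rational points.
\item {\rm (\cite[Corollary 3.2]{BH})} If an absolutely irreducible ternary form $F$ over $\F_q$ of degree $d\ge2$ divides $\sum X_i^q\,\partial F/\partial X_i$, then $d\ge\sqrt q+1$.
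\item {\rm (Mason--Stothers)} Let $h_1,h_2,h_3$ be pairwise coprime binary forms of degree $a\ge1$ over $\overline{\F}_q$, not all $p$-th powers, with sum $0$. Then $h_1h_2h_3$ has at least $a+2$ distinct zeros.
\end{enumerate}
\end{proposition}

Part (iv) is the Riemann--Hurwitz inequality for the separable map $h_1/h_2$. Recall also that intersecting a cycle properly with a hypersurface of multiplicity $e$ at $P$ multiplies its multiplicity at $P$ by at least $e$ \cite[\S12.4]{Ful}. This gives a standard estimate.

\begin{lemma}\label{cycle}
An effective $m$-dimensional cycle $Z$ in $\PP^n$ over $\overline{\F}_q$ satisfies $\sum_{P\in\PP^n(\F_q)}\mult_PZ\le\theta_m\deg Z$.
\end{lemma}
\begin{proof}
This is clear for $m=0$. For $m\ge1$ we may assume that $Z$ is a variety lying in no rational hyperplane. Intersect it with all rational hyperplanes. By induction, $\theta_{n-1}\sum\mult_PZ\le\theta_n\theta_{m-1}\deg Z$, and $\theta_n/\theta_{n-1}\le\theta_m/\theta_{m-1}$.
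\end{proof}

\subsection{Sum sets}
Given $K\ge2$, write $a\lesssim b$ if $a\le CK^Cb$ for an absolute constant $C$. The following facts about nonempty subsets of $\F_q$ are needed only in Lemma~\ref{fewlines}. For the first three see \cite[Chapters 2 and 6]{TV}, and for the last see \cite[Theorem 4.3]{BKT}.
\begin{enumerate}[(S1)]
\item (Ruzsa) $|U-W|\,|Z|\le|U+Z|\,|W+Z|$.
\item (Pl\"unnecke--Ruzsa) If $|U+W_i|\le K|U|$ for $i=1,2,3$, then $|W_1+W_2+W_3|\lesssim|U|$.
\item (Balog--Szemer\'edi--Gowers) Suppose that $|U|,|W|\le m$, that $E\subset U\times W$ has at least $m^2/K$ elements, and that $u+w$ takes at most $m$ values on $E$. Then some $U'\subset U$ has $|U'|\gtrsim m$ and $|U'+U'|\lesssim m$.
\item (Bourgain--Katz--Tao) If $|\Xi|>q^{1/4}$ and $|\Xi+\Xi|,|\Xi\cdot\Xi|\le K|\Xi|$, then there are a subfield $G$ and $\lambda\ne0$ with $|G|\lesssim|\Xi|$ and $|\Xi\setminus\lambda G|\lesssim1$.
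\end{enumerate}

\section{The Frobenius order}
Until the proof of Theorem~\ref{uniform}, $X=\{F=0\}\subset\PP^n$ is irreducible of degree $d$ with $2\le d\le q-1$, and $N=N_q(X)$. For a form $G$, let $D_iG$ be the coefficient of $\tau^i$ in $G(x+\tau x^q)$. Thus $D_iF$ has degree $d+i(q-1)$.

\begin{lemma}\label{local}
Let $1\le\mu\le d$, and suppose that $F$ divides $D_iF$ for all $i<\mu$. Let $P\in X(\F_q)$, and let $\mathfrak m$ be the maximal ideal of $\mathcal O_{X,P}$. Then $D_\mu F\in\mathfrak m^{\mu+1}$. If $P$ is nonsingular, the tangent hyperplane section has multiplicity at least $\mu+1$ at $P$.
\end{lemma}
\begin{proof}
Take $P=(1:0:\dots:0)$ and write $F(1,u)=f=\sum_{i\ge1}f_i$ with $f_i$ homogeneous of degree $i$. As $\mu+1\le q$, we have $u^q=0$ in $\mathcal O_{X,P}/\mathfrak m^{\mu+1}$. Over this ring, therefore,
\[
\sum_i(D_iF)\tau^i=(1+\tau)^{d-\mu}g(\tau),\qquad g(\tau)=\sum_{i=1}^{\mu}(1+\tau)^{\mu-i}f_i .
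\]
The left side is divisible by $\tau^\mu$ and $\deg g<\mu$, so $g=0$. Hence $D_\mu F$ and $f_1$ lie in $\mathfrak m^{\mu+1}$. If $f_1\ne0$, then $f_1$ equals a unit times $f$ up to terms of order $\mu+1$. Restricting to $f_1=0$ gives the last assertion.
\end{proof}

\begin{definition}
If $X$ has a nonsingular rational point, its \emph{order} $\nu$ is the least $i$ such that $F\nmid D_iF$, and $\Gamma$ is the cycle cut on $X$ by $D_\nu F$. Otherwise we put $\nu=1$.
\end{definition}

Lemma~\ref{local} with $\mu=d$ shows that $\nu\le d-1$, since $X$ contains no hyperplane. For curves the next statement goes back to \cite{SV}.

\begin{proposition}\label{smallorder}
The order $\nu$ is a power of $p$, possibly $1$, and
\[
N\le\theta_{n-2}\,d\Bigl(q-1-\frac{q-1-d}{\nu+1}\Bigr).
\]
\end{proposition}
\begin{proof}
If all rational points of $X$ are singular, cut $X$ by a nonzero partial derivative of $F$. Lemma~\ref{cycle} gives $2N\le\theta_{n-2}d(d-1)$, which suffices. Otherwise $\Gamma$ has multiplicity at least $\nu+1$ at each point of $X(\F_q)$. So $(\nu+1)N\le\theta_{n-2}d(d+\nu(q-1))$, which is the stated bound.

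For $0<a<\nu$, the Leibniz rule shows that $D_a$ preserves the ideal $(F)$. Since $a<q$, we have $\binom\nu aD_\nu F=D_aD_{\nu-a}F\in(F)$. Thus $p$ divides all these binomial coefficients, and $\nu$ is a power of $p$.
\end{proof}

This bound deteriorates as $\nu$ grows. The next one takes over when $\nu$ is large.

\begin{proposition}\label{largeorder}
Let $0<t\le\nu$ and $t(1+1/q)\le q+1-d\le t(t-1)$. If $n\ge3$, then
\begin{equation}\label{B}
N\le\theta_{n-2}\,d\,\frac{(q^2+1)\theta_2}{(q+1+t)(\theta_2-t^2)}.
\end{equation}
If $t^2\le q$ and $n\ge2$, then $N\le\theta_{n-2}d(q+1-t)$.
\end{proposition}
\begin{proof}
The hypotheses give $t>2$, so $q\ge5$. Put $\omega=(q+1-d)/(q+1)$. For $P\in X(\F_q)$ let $L_P$ be the number of rational lines on $X$ through $P$, and put
\[
\beta_P=\sum_{l\ni P,\ l\not\subset X}\bigl(I_P(l,X)-1\bigr)-\omega L_P,
\]
where $l$ runs over rational lines and $I_P$ is the intersection multiplicity. Summing line by line,
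\begin{equation}\label{linesum}
\sum_P\beta_P\le\sum_l(d-n_l)=\frac{d\,\theta_n\theta_{n-1}}{q+1}-N\theta_{n-1}.
\end{equation}
If $n=2$, then $\beta_P\ge t$ at nonsingular points by Lemma~\ref{local}, and $\beta_P\ge q+1$ at singular points. So $N\le d\theta_2/(q+1+t)$.

Let $n\ge3$ and $h(e)=(e-1)(q+1-e)-\omega e$. We have
\[
h(e)-h(a)=(e-a)(q+2-\omega-e-a),
\]
and $d+t+1\le q+2-\omega$ by hypothesis. Hence $h(e)\ge h(a)$ if $a\le e\le d$ and $a\le t+1$.

If $P$ is nonsingular, the tangent section has a multiplicity $e$ with $t+1\le e\le d$. Serre's bound for its tangent cone gives $L_P\le eq^{n-3}+\theta_{n-4}$, so
\[
\beta_P\ge(e-1)(\theta_{n-2}-L_P)-\omega L_P\ge q^{n-3}h(t+1)-\omega\theta_{n-4}.
\]
If $P$ has multiplicity $m\ge2$, we get in the same way $\beta_P\ge q^{n-3}(qh(m)-\omega)-\omega\theta_{n-4}$. This implies the previous estimate, because
\[
qh(m)-\omega\ge qh(2)-1>q(q-3)-1\ge q^2/4\ge h(t+1).
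\]
Now (\ref{linesum}) yields $Nq^{n-3}(q+1)(\theta_2+h(t+1))\le d\theta_n\theta_{n-1}$. Since $(q+1)\omega\le t(t-1)$,
\[
(q+1)(\theta_2+h(t+1))\ge(q+1+t)(\theta_2-t^2).
\]
With $b=\theta_{n-4}/q^{n-3}\le1$ we have $(1+b/\theta_3)(1+b/\theta_2)\le1+b/\theta_1$, that is, $\theta_n\theta_{n-1}\le q^{n-3}\theta_{n-2}(q^2+1)\theta_2$. This proves (\ref{B}).

Finally, if $t^2\le q$, then $\theta_2-t^2\ge q^2+1$ and $\theta_2\le(q+1)^2-t^2$. The last assertion follows for every $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Each bound, divided by $d$, increases with $d$. So we may assume that $X$ is irreducible. Note that $q-1-d=(t-2)(t+1)$. If $\nu\le t$ or $t=2$, Proposition~\ref{smallorder} gives the first bound. Otherwise $t<\nu\le d-1=q-t^2+t$, so $t^2<q$. Also $q-d\ge2$, so $t-1>1.3>1+1/q$. Thus Proposition~\ref{largeorder} applies.

For the second bound it suffices to show that $\nu>1$ implies $d\ge\sqrt q+1$. Let $P$ be a nonsingular rational point. By Serre's bound some rational tangent line at $P$ is not on $X$. Take a rational plane through this line that is not contained in the tangent hyperplane. The component through $P$ of the plane section satisfies the hypotheses of Proposition~\ref{known}\,(iii).
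\end{proof}

\section{Plane curves}
A \emph{vector field of degree $\kappa$} on $\PP^2$ is a section of $T_{\PP^2}(\kappa-1)$ over $\F_q$, that is, a triple $v$ of forms of degree $\kappa$ modulo multiples of $x$. We always require it to have finitely many zeros. A rational line $l=0$ is \emph{invariant} if $l(v)$ vanishes on it.

\begin{lemma}\label{fields}
Let $v$ have degree $\kappa$, and put $\Phi=\det(x,v,x^q)$.
\begin{enumerate}[\rm (i)]
\item The curve $\Phi=0$ contains every rational point, and is nonsingular at those that are not zeros of $v$.
\item A rational line divides $\Phi$ if and only if it is invariant. On any other rational line, $\Phi$ is the product of the $q+1$ rational linear forms and a form of degree $\kappa$.
\item Two invariant lines meet in a zero of $v$, and an invariant line contains at most $\kappa+1$ zeros.
\item If $v'$ is a vector field with $\det(x,v,v')=0$, then $v'$ has degree $\kappa$.
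\end{enumerate}
\end{lemma}
\begin{proof}
In affine coordinates $\Phi=v_1(u_2^q-u_2)-v_2(u_1^q-u_1)$, which gives (i). On $X_2=0$ we have $\Phi=-v_2(X_0X_1^q-X_0^qX_1)$, which gives (ii). Along an invariant line $l$ the field is a nonzero section of $T_l(\kappa-1)=\mathcal O_l(\kappa+1)$, which gives (iii). In (iv), the ratio of $v$ and $v'$ has neither zeros nor poles along any curve.
\end{proof}

For an irreducible plane curve $C=\{F=0\}$ of degree $d\ge2$, put
\[
N=N_q(C),\qquad\Delta=(q+1)d-N,\qquad\epsilon_l=d-n_l .
\]
The sum of $\epsilon_l$ over the rational lines through a rational point is $\Delta-q$ if the point is on $C$, and $\Delta$ otherwise. Counting incidences gives
\begin{equation}\label{moments}
\begin{gathered}
\sum_l\epsilon_l=d\theta_2-(q+1)N=(q+1)\Delta-qd,\\
\sum_ln_l\epsilon_l=N(\Delta-q),\qquad\sum_l\epsilon_l^2=\Delta^2+q(N-d^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{bundle}
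Suppose that $d\ge4$ and $\Delta\le d^2/4$. Then there is a vector field $v$ of degree $\kappa\le(d-3)/2$ with $F\mid\det(x,v,x^q)$. The integer $z=(\kappa+1)d-\Delta$ satisfies
\[
\#\{\text{zeros of $v$ on $C$}\}\le z\le\kappa^2+\kappa+1,
\]
and $\epsilon_l\le\kappa$ for every rational line $l$ that is not invariant.
\end{lemma}
\begin{proof}
The map $T_{\PP^2}(-1)\to\mathcal O_C(q+1)$, $v\mapsto\det(x,v,x^q)$, has cokernel of length $N$. Its image has depth one, so its kernel $\mathcal E$ is a bundle of rank two. The defining exact sequence gives $c_1(\mathcal E)=1-d$, $c_2(\mathcal E)=1-d+\Delta$ and
\[
\chi(\mathcal E(i))=(i+1)(i+3)-id+\tfrac12d(d-3)-\Delta\ge\tfrac14d^2+\tfrac12d-1-\Delta>0 .
\]
Take $i=\lfloor(d-3)/2\rfloor$. By Serre duality, $h^2(\mathcal E(i))=h^0(\mathcal E(d-4-i))\le h^0(\mathcal E(i))$. So $h^0(\mathcal E(i))>0$.

Let $\kappa$ be least such that $\mathcal E(\kappa)$ has a nonzero section $v'$, and let $v$ be its image in $T_{\PP^2}(\kappa-1)$. By minimality $v'$ has finitely many zeros. So does $v$, because the two bundles agree off $C$, and $v$ cannot vanish along $C$ since $\kappa<d$. The zero schemes of $v$ and $v'$ have lengths $\kappa^2+\kappa+1$ and $c_2(\mathcal E(\kappa))=\kappa^2+\kappa+1-z$.

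Locally $v=Av'$, where the matrix $A$ is singular along $C$. So the ideal of $v$ lies in that of $v'$. At a zero of $v$ on $C$ the inclusion is strict. This is clear if $v'$ does not vanish there. Otherwise it follows from Nakayama's lemma, since the ideal of $v'$ then needs two generators. This proves the inequalities for $z$. The last assertion follows from Lemma~\ref{fields}\,(ii).
\end{proof}

\begin{proposition}\label{curves}
Let $C$ be irreducible of degree $d=q-\sigma^2\ge(\sigma+3)^2$, where $\sigma\ge1$. Then $N\le d(q-\sigma)$. If equality holds, then $\sigma$ is an integer, and the rational lines missing $C(\F_q)$ are the lines of a subplane of order $\sigma$ {\rm(}a triangle if $\sigma=1${\rm)}.
\end{proposition}
\begin{proof}
Suppose $N\ge d(q-\sigma)$, so that $\Delta\le(\sigma+1)d\le d^2/4$. Put $s=\lceil\sigma\rceil$. Proposition~\ref{smallorder} gives $\nu\ge s$. Take $v,\kappa,z$ from Lemma~\ref{bundle}. We have $\Delta\ge(\kappa+1)d-\kappa^2-\kappa-1$. The right side increases for $\kappa\le(d-1)/2$, and it exceeds $(s+1)d$ at $\kappa=s+1$ because $d>(s+2)^2$. Hence $\kappa\le s$.

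At least $N-z>0$ points of $C(\F_q)$ are not zeros of $v$. By Lemma~\ref{fields}, such a point is nonsingular on $C$ and lies on no invariant line. Its tangent $l$ therefore satisfies $s\le\epsilon_l\le\kappa$, by Lemmas~\ref{local} and \ref{bundle}. So $\kappa=s=\epsilon_l$, and these tangents are pairwise distinct. By (\ref{moments}),
\begin{equation}\label{tangents}
(N-z)s(d-s)\le\sum_ln_l\epsilon_l=N\bigl(s(d-s)+s^2-\sigma^2-z\bigr).
\end{equation}
As $s(d-s)\le N/2$, this gives $z\le2(s^2-\sigma^2)$. But $z\ge(s-\sigma)d$ and $d>2(s+\sigma)$. Therefore $s=\sigma$, $z=0$ and $N=d(q-s)$.

Now (\ref{tangents}) is an equality, so a rational line other than the $N$ tangents has $\epsilon_l=0$ or $n_l=0$. By (\ref{moments}), the number of lines with $n_l=0$ is
\[
\theta_2-(q+1+s)(q-s)=s^2+s+1 .
\]
They are invariant, so each meets the others in at most $s+1$ points. At most $\Delta/d=s+1$ of them pass through a point. Both bounds must then be attained, on every one of these lines and at every intersection point. This is the incidence structure of a plane of order $s$.
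\end{proof}

\section{Large degrees}
For any hypersurface $Y\subset\PP^n$ of degree $m\le q$, define the \emph{defect}
\[
\delta(Y)=q^{2-n}\bigl(mq^{n-1}+\theta_{n-2}-N_q(Y)\bigr)\ge0 .
\]
It is unchanged by taking cones, and (\ref{sharp}) says that $\delta(X)\ge d\sqrt{q-d}+1$. The number of rational points off $Y$ is
\[
w(Y)=q^{n-2}\bigl(q(q+1-m)+\delta(Y)\bigr).
\]
We record three estimates. First, since $1\le q^{2-n}\theta_{n-2}<q/(q-1)$, for $t\ge2$ we have
\begin{equation}\label{convert}
N_q(Y)\le\theta_{n-2}m(q+1-t)\ \Longrightarrow\ \delta(Y)\ge m(t-2)+1 .
\end{equation}

Secondly, suppose that $Y$ contains exactly $c\ge1$ rational members of a rational pencil of hyperplanes. Each of the other $q+1-c$ has at most $(m-c)q^{n-2}$ points of $Y$ outside the base of the pencil. Hence
\begin{equation}\label{pencil}
\delta(Y)\ge(c-1)(m-c).
\end{equation}

Thirdly, let $n\ge3$ and let $X=\{F=0\}$, of degree $d\le q$, have multiplicity $m\ge1$ along $V=\{X_0=X_1=X_2=0\}$. Then $F$ has degree $d-m$ in $X_3,\dots,X_n$. Choose a monomial of that degree in these variables with nonzero coefficient. The coefficient defines a plane curve $D$ of degree $m$. Project from $V$. Over each rational point off $D$ lie at least $(q-d+m)q^{n-3}$ rational points off $X$. If $uq^{n-2}$ rational points off $X$ lie over $D$, the formula for $w$ gives
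\begin{equation}\label{vertex}
\delta(X)\ge(m-1)(d-m)+\Bigl(1-\frac{d-m}q\Bigr)\delta(D)+u .
\end{equation}

\begin{setting}\label{setting}
Let $\sigma\ge1$ with $\sigma^2$ an integer. Put $R=\sigma+3$ and assume $q\ge9R^2$. For $b\le q-\sigma^2$ put $k(b)=(\sigma+\sqrt{q-b})/2$.
\end{setting}

\begin{proposition}\label{cones}
In Setting~\ref{setting}, every admissible $X\subset\PP^n$, $n\ge2$, of degree $d\le q-\sigma^2$ satisfies $\delta(X)\ge d\,k(d)+1$. If equality holds and $d=q-\sigma^2$, then $X$ is an irreducible plane curve or a cone over one.
\end{proposition}

If $\sqrt{q-d}\ge R$, Theorem~\ref{uniform} and (\ref{convert}) give $\delta(X)\ge d(\sqrt{q-d}-\frac32)+1$, which suffices. For $n=2$, this remark and Proposition~\ref{curves} show that a component of degree $b$ has at most $b(q-k(b))$ points. Since $k(b)$ is strictly decreasing, the case $n=2$ follows.

We continue by induction on $n$. From now on $q-R^2<d\le q-\sigma^2$, and we put
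\[
j=q-d,\qquad k=k(d),\qquad y=\lceil k\rceil .
\]
Then $R\ge4$, $d>8R^2$, $1\le k\le\sqrt j$, $k<R-\frac32$ and $y<R-\frac12$. For $m\ge d-y$ we have $(y+1)(m-y-2)>mk+1$. So, for integers $1\le c\le m$,
\begin{equation}\label{gap}
(c-1)(m-c)\le mk+1\ \Longrightarrow\ c\le y+1\ \text{ or }\ c\ge m-y .
\end{equation}

\begin{lemma}\label{star}
Assume Proposition~\ref{cones} for $\PP^n$. Let $Y\subset\PP^n$ be any hypersurface of degree $m$, where $d-y\le m\le d$, with $\delta(Y)\le mk-\frac1{q-1}$. Then $Y$ contains at least $m-y$ rational hyperplanes of one pencil.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the union of the $a$ distinct rational hyperplanes in $Y$. Proposition~\ref{cones} gives $a\ge1$. If the lemma fails, then by (\ref{pencil}) and (\ref{gap}) no pencil contains more than $y+1$ of them. Put $k'=k(d-a)$. The other components of $Y$ have together at most $(m-a)q^{n-2}(q-k')+\theta_{n-3}$ points. Hence
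\[
\delta(Y)>\delta(\mathcal A)+(m-a)k'-\tfrac1{q-1}.
\]
We obtain a contradiction by showing that $\delta(\mathcal A)+(m-a)(k'-k)\ge ak$.

If $a\le2R^2+1$, then
\[
k'-k=\frac a{2(\sqrt{j+a}+\sqrt j)}\ge\frac a{5.5R},\qquad m-a>6R^2-R-1>5.5Rk,
\]
which is enough.

Otherwise $a-1>2R^2>y(2k+4)$. Build $\mathcal A$ one hyperplane at a time. The $(i+1)$-st hyperplane meets the earlier ones in at least $i/y$ distinct subspaces, hence in at least $b_i=\lceil(2k+4)i/(a-1)\rceil$. Since $\binom{b_i-1}2\le q$, these subspaces cover at least
\[
\theta_{n-2}+(b_i-1)q^{n-2}-\tbinom{b_i-1}2q^{n-3}\ge\theta_{n-2}+(b_i-2)q^{n-2}
\]
rational points. So this step increases the defect by at least $b_i-2$. Summing over $1\le i\le a-1$ gives $\delta(\mathcal A)\ge ak$.
\end{proof}

The next lemma is the main step. Its second case will be used for Theorem~\ref{degq}.

\begin{lemma}\label{key}
Let $n\ge3$, and assume Proposition~\ref{cones} for $\PP^{n-1}$. Let $X\subset\PP^n$ be admissible of degree $d$. Suppose either that
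\begin{enumerate}[\rm (1)]
\item $d$ is as above and $\delta(X)\le dk+1$, or that
\item $d=q$, $j=0$, $\sigma=k=y=1$, $\delta(X)\le q-1$, and every admissible hypersurface of degree $q$ in $\PP^{n-1}$ has defect at least $q-1$.
\end{enumerate}
Then $X$ has multiplicity at least $d-y$ along a rational linear subspace of codimension $3$.
\end{lemma}
\begin{proof}
Suppose not. By (\ref{vertex}) and (\ref{gap}), the multiplicity along every such subspace is at most $y+1$. Call a rational linear subspace of codimension $2$ a \emph{generator} if it lies on $X$. Call a rational hyperplane $H$ a \emph{star} if it contains at least $d-y$ generators through one subspace $V_H$ of codimension $3$, its \emph{vertex}.

\smallskip
\emph{Step 1: there is a generator.} Otherwise every rational hyperplane section is admissible, and so has defect at least $\delta(X)$. Then $\theta_{n-1}w(X)=\sum_Hw(X\cap H)\ge\theta_nw(X)/q$. This is impossible, as $w(X)>0$.

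\smallskip
\emph{Step 2: every generator $\Lambda$ lies in at least three stars.} Put $E=dk$ in case (1) and $E=q-1$ in case (2). We claim that $\delta(X\cap H)>E-\frac1{q-1}$ if $H\supset\Lambda$ is not a star.

In case (1) this is Lemma~\ref{star}. In case (2) write $X\cap H=\Lambda+Y$. If $Y$ is admissible, then $\delta(Y)\ge q$ and $\delta(X\cap H)>\delta(Y)-\frac q{q-1}$, as claimed. If not, $Y\cap\Lambda$ contains a rational hyperplane of $\Lambda$, so $\delta(X\cap H)\ge\delta(Y)$. Were the claim false, Lemma~\ref{star} in degree $q-1$ would give $q-2$ generators in one pencil of $H$. By (\ref{pencil}) there would then be at least $q-1$, and $H$ would be a star.

From $w(X)=\sum_{H\supset\Lambda}w(X\cap H)$ we get
\[
\sum_{H\supset\Lambda}\delta(X\cap H)=q(\delta(X)-j-1)\le(q-1)E-1,
\]
where in case (1) we used $dk+1\le qj$. So at most $q-2$ of the $q+1$ hyperplanes through $\Lambda$ fail to be stars.

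\smallskip
\emph{Step 3: some generator is a simple component of the sections by three stars with distinct vertices.} The section by a star with vertex $V$ has larger multiplicity along $V$ than $X$ has. So the star projects from $V$ onto a line of the curve $D$ in (\ref{vertex}). Hence at most $y+1$ stars share a vertex.

Consider the pairs $(\Lambda,H)$ of a generator and a star containing it. Call a pair good if $\Lambda\supset V_H$, if $\Lambda$ is a simple component of $X\cap H$, and if $\Lambda$ lies in no other star with vertex $V_H$. Each star occurs in at most $d$ pairs, of which at least $d-3y>2d/3$ are good. Each generator occurs in at least three pairs. So there are more than twice as many good pairs as generators, and some generator occurs in three good pairs.

\smallskip
\emph{Step 4: the contradiction.} Let $\Lambda=\{X_0=X_1=0\}$ be this generator, and let $V_1,V_2,V_3$ be the vertices. Write $F\equiv X_0A+X_1B$ modulo $(X_0,X_1)^2$, with $A,B$ forms on $\Lambda$. The three residual sections meet $\Lambda$ in nonzero linear combinations $f_1,f_2,f_3$ of $A$ and $B$, of degree $d-1$. The stars are distinct, so we can scale these forms to have sum $0$. Each $f_i$ vanishes to order at least $d-1-y$ along $V_i$.

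Restrict to a general line of $\Lambda$ over $\overline{\F}_q$. Each $f_i$ then has at most $y$ zeros away from $V_i$, counted with multiplicity. So the greatest common divisor $g$ of the $f_i$ has degree at most $2y$. Write $f_i/g=h_i^{p^e}$ for $i=1,2,3$, with $e$ maximal. As $p^e<q$, we have $p^e\le q/2$. Proposition~\ref{known}\,(iv) gives $\deg h_i+2\le3+3y/p^e$. Therefore $d\le q/2+5y+1<5q/6$, whereas $d>8q/9$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{cones}]
Let $n\ge3$ and $\delta(X)\le dk+1$. It suffices to show that $X$ is a cone over a plane curve. Take the subspace given by Lemma~\ref{key}, and let $m,D,u$ be as in (\ref{vertex}). We must exclude $1\le i\le y$, where $i=d-m$.

If $\delta(D)>mk-1$, then (\ref{vertex}) gives $\delta(X)>dk-1+i(m-1-2k)>dk+1$, a contradiction.

Otherwise $D$ contains $c\ge m-y\ge d/2$ concurrent rational lines, by Lemma~\ref{star}. Over them lie $c$ hyperplanes of a pencil. By Serre's bound each contains at least $(j+1)q^{n-2}$ rational points off $X$, and at most $q^{n-2}$ of these are in the base of the pencil. So $u\ge dj/2\ge d(2k-1)/2$. Now (\ref{vertex}) gives $\delta(X)\ge d-2+u>dk+1$, again a contradiction.
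\end{proof}

Taking $\sigma=\sqrt{q-d}$ proves (\ref{sharp}) under hypothesis (a).

\section{The remaining degrees}
In this section $q$ is large and $r=\sqrt q$. Implied constants are absolute; in particular they do not depend on $n$.

\begin{lemma}\label{fewlines}
There is an absolute constant $c$, $0<c\le\frac12$, such that for large $q$ a vector field $v$ of degree $\kappa$, $1\le\kappa<r$, has at most $q^{1-c}$ invariant lines.
\end{lemma}
\begin{proof}
Put $K=q^c$ and suppose that there are more than $q/K$ invariant lines. We take $c$ so small that every factor hidden in $\lesssim$ below is less than $q^{1/10}$.

By Lemma~\ref{fields}\,(iii), each invariant line meets the others in at most $2r$ points. So some rational point $O$ lies on $\gtrsim r$ of them. It lies on at most $2r$, since these lines divide $\det(x,v,O)$, which is nonzero by Lemma~\ref{fields}\,(iv).

The lines not through $O$ form an affine plane, with coordinates $(a,b)$. Intersection with a fixed line through $O$ is a linear projection of this plane. Let $E$ be the set of invariant lines not through $O$. In suitable coordinates we obtain $\Xi\subset\F_q^*$ with $1\in\Xi$ and $r\lesssim|\Xi|\le2r$, such that $|E|\gtrsim q$ and each of
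\[
a,\qquad b,\qquad a+\xi b\quad(\xi\in\Xi)
\]
takes at most $2r$ values on $E$.

Apply (S3) repeatedly to the first coordinate, each time deleting the subset it supplies, until less than half of $E$ remains. This takes $\lesssim1$ steps, so one of the subsets carries $\gtrsim q$ elements of $E$. Restrict to it and do the same for the second coordinate. We may thus assume that
\[
E\subset U\times W,\qquad r\lesssim|U|,|W|\le2r,\qquad|U+U|,|W+W|\lesssim r .
\]

For $\xi\in\Xi$, some value $e$ of $a+\xi b$ is taken $\gtrsim r$ times on $E$. By (S1) for $U$, $e-\xi W$ and their intersection, $|U+\xi W|\lesssim r$. Since $1\in\Xi$, (S1) with $Z=\xi W$ gives $|U-\xi U|\lesssim r$. By (S1) and (S2), $|U-\zeta U|\lesssim r$ whenever $\zeta$ is a product, quotient or sum of two elements of $\Xi$. For each such $\zeta$, the Cauchy--Schwarz inequality gives $\gtrsim r^3$ solutions in $U$ of
\begin{equation}\label{energy}
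u_1-u_2=\zeta(u_3-u_4),\qquad u_3\ne u_4 .
\end{equation}
A solution determines $\zeta$, so $|\Xi+\Xi|,|\Xi\cdot\Xi|\lesssim r$. By (S4) there are a subfield $G$ and $\lambda\in\Xi$ with $|G|\lesssim r\lesssim|\Xi\cap\lambda G|$. Then $q^{1/3}<|G|<q$, so $q$ is a square and $G=\F_r$.

Sum the numbers of solutions of (\ref{energy}) over $\zeta\in G\cap\lambda^{-1}\Xi$, and fix the most frequent $(u_2,u_3,u_4)$. This gives $Z\subset U$ with $|Z|\gtrsim r$, lying in one coset of $\gamma G$, where $\gamma=u_3-u_4$. Since $|U+Z|,|\lambda W+Z|\lesssim r$, both $U$ and $\lambda W$ meet $\lesssim1$ cosets of $\gamma G$. So $\gtrsim q$ elements of $E$ lie in one affine subplane of order $r$.

After a change of coordinates, $\gtrsim q$ invariant lines are therefore defined over $\F_r$. They divide $\det(x,v,x^r)$, which has degree at most $2r$ and so vanishes. Lemma~\ref{fields}\,(iv) now gives $\kappa=r$, a contradiction.
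\end{proof}

\begin{proof}[Proof of Theorem~\ref{middle}]
Put $\alpha=c/4$ and $T_0=r(1-q^{-\alpha})$. We show that every irreducible admissible $X$ of degree $d\le q-q^{1-\alpha}$ satisfies
\begin{equation}\label{aim}
N_q(X)\le\theta_{n-2}\,d\,\bigl(q+1-T_0+O(q^\alpha)\bigr),
\end{equation}
with no error term if $n=2$. Summing over components then proves the theorem with $\eta=\alpha/2$. For $d<q^{1-\alpha}$, (\ref{aim}) follows from Theorem~\ref{uniform}. So let $d\ge q^{1-\alpha}$.

First let $n=2$, and suppose that $T=\Delta/d<T_0$. Take $v,\kappa,z$ from Lemma~\ref{bundle}. Theorem~\ref{uniform} gives $\kappa+1\ge T\ge2$. Since $\Delta\ge(\kappa+1)(d-\kappa-1)\ge(\kappa+1)d/2$, we have $z\le(\kappa+1)^2\le4q$. Hence $1\le\kappa\le T+4q^\alpha<r$. By Lemmas~\ref{bundle} and \ref{fewlines},
\[
\sum_l\epsilon_l^2\le\kappa\sum_l\epsilon_l+q^{1-c}d^2 .
\]
Substitute (\ref{moments}) and divide by $d$. This gives
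\[
T^2d+q(q+1-d-T)\le(T+4q^\alpha)(q+1)T+q^{2-c},
\]
so $(q-d)(q-T^2)=O(q^{3/2+\alpha}+q^{2-4\alpha})$. The left side is at least $q^{2-2\alpha}$, a contradiction for large $q$.

Now let $n\ge3$. If $\nu=1$, use Proposition~\ref{smallorder}. If $\nu\ge r$, use Proposition~\ref{largeorder} with $t=r$, which applies because $d\ge r+1$. There remains the case $1<\nu<r$.

Every rational line on $X$ lies on $\Gamma$. By Lemma~\ref{cycle} for the projectivized tangent cone, at most $\theta_{n-3}\mult_P\Gamma$ of these lines pass through a rational point $P$. By Lemma~\ref{cycle} for $\Gamma$, their total number is at most $\theta_{n-3}\theta_{n-2}\deg\Gamma/(q+1)$. So a rational plane contains on average at most $\theta_2q^{-4}\deg\Gamma=O(r)$ of them.

By the case $n=2$, a rational plane containing $a$ rational lines of $X$ has at most $d(q+1-T_0)+aT_0$ rational points of $X$. This also holds if the plane lies on $X$, since then $a=\theta_2$. Averaging over planes gives $N_q(X)\theta_2/\theta_n\le d(q+1-T_0)+O(q)$. As $\theta_n\le\theta_2\theta_{n-2}$, we obtain (\ref{aim}).
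\end{proof}

\begin{proposition}\label{rest}
Under hypothesis {\rm (b)} of Theorem~\ref{main}, either {\rm (a)} holds or {\rm (\ref{sharp})} holds strictly.
\end{proposition}
\begin{proof}
For large $q$, (a) holds when $d\ge0.9q$, and Theorem~\ref{middle} settles $q/4\le d\le0.9q$. Let $d<q/4$, and consider an irreducible component $Y$ of degree $b$ and order $\nu$. Since $\nu$ is a power of $p$, we have $\nu\le r/\sqrt2$, $\nu\ge\sqrt2\,r$ or $\nu=r$.

In the first case Proposition~\ref{smallorder} gives $N_q(Y)\le\theta_{n-2}b(q-1.05r)$ for large $q$. In the second case (\ref{B}) with $t=\sqrt2\,r$ gives the same bound. In the third case $N_q(Y)\le\theta_{n-2}b(q+1-r)$ by Proposition~\ref{largeorder}. Here $q$ is a square and $d>r$, so $d\ge4r$ and $r>\sqrt{q-d}+2$.

Thus $N_q(X)\le\theta_{n-2}d(q+1-t)$ for some $t>\sqrt{q-d}+2$, and (\ref{convert}) completes the proof.
\end{proof}

\section{Uniqueness}
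We have now proved (\ref{sharp}). By Propositions~\ref{rest}, \ref{cones} and \ref{curves}, equality forces $X$ to be a cone over an irreducible plane curve $C$ of degree $q-s^2$, where $s$ is a positive integer. This curve has $(q-s)(q-s^2)$ rational points, and none of them lies on a line of a certain subplane of order $s$. The first two subsections complete the proof of Theorem~\ref{main}, and the third proves Theorem~\ref{degq}.

\subsection{$d=q-1$}
Take the triangle to be $X_0X_1X_2=0$. Then $C(\F_q)$ is the transversal intersection of $X_0^{q-1}=X_2^{q-1}$ and $X_1^{q-1}=X_2^{q-1}$. By Noether's theorem $C$ belongs to the pencil they span. The admissible members of this pencil are the curves in (i), and each has $(q-1)^2$ rational points. This agrees with \cite{FS}.

\subsection{$d=q-s^2$ with $s\ge2$}
A subplane containing the standard frame is coordinatized by a subfield. So we may take the subplane to be $\PP^2(\F_s)$, and $q\ge s^3$ because $d>0$.

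The denominator of $B_s$ is the Moore determinant, which is the product of the $\F_s$-lines. The invariant lines of the field $x^s$ are exactly the $\F_s$-lines, and each contains a rational point that is not a zero of the field. By Lemma~\ref{fields} they are simple factors of the numerator, and the numerator has no other rational linear factor. Hence $B_s$ is an admissible form of degree $d$.

It vanishes at every rational point lying on no $\F_s$-line, and there are $(q-s)(q-s^2)$ such points. So the cone $B_s=0$ attains (\ref{sharp}). It also shares more than $d^2$ points with $C$, so B\'ezout's theorem gives $C=\{B_s=0\}$.

\subsection{$d=q$}
Theorem~\ref{degq} asserts that $\delta(X)\ge q-1$. Plane curves satisfy $\delta\ge q$ by the Sziklai bound, and we argue by induction on $n$. Suppose that $n\ge3$ and $\delta(X)\le q-1$. Then $X$ is not a cone over a plane curve. By Lemma~\ref{key} we may write
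\[
F=F_0+X_3F_3+\dots+X_nF_n,\qquad F_3\ne0,
\]
where the $F_i$ are forms in $X_0,X_1,X_2$. For $D=\{F_3=0\}$, (\ref{vertex}) reads
\[
q-1\ge\delta(X)\ge q-2+(1-1/q)\delta(D)+u .
\]
So $\delta(D)\le1$ and $u\le1$. By Lemma~\ref{star} and (\ref{pencil}), $D$ consists of $q-1$ concurrent rational lines. We may take $F_3=X_0^{q-1}-X_1^{q-1}$, with vertex $O=(0:0:1)$.

Each of the $q-1$ hyperplanes over these lines contains at least $q^{n-2}$ rational points off $X$. Since $u\le1$, these points are the same for all of them, and they fill the fibre over $O$. Hence $u=1$ and $\delta(X)=q-1$.

On each fibre $F$ has degree at most one. It follows that $F_i$ vanishes on $D(\F_q)$ for $i\ge3$, and that $F_0$ vanishes on $D(\F_q)\setminus\{O\}$ but not at $O$. Scale $F$ so that $F_0(0,0,1)=1$. Then $F_0-(X_2^q-X_0^{q-1}X_2)$ vanishes on $D(\F_q)$ as well. A form of degree at most $q$ that vanishes on $D(\F_q)$ is divisible by $X_0^{q-1}-X_1^{q-1}$. A change of the coordinate $X_3$ now gives the equation in Theorem~\ref{degq}.

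Conversely, that equation is irreducible, being linear in $X_3$ with coprime coefficients. In $\PP^3$ it is nonzero at $2q(q-1)+q$ rational points, so its defect is $q-1$. \qed

\end{document}
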